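\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\End}{\operatorname{End}}

\title[Homology stability for symplectic groups]{Homology stability for symplectic groups over local rings with finite residue field}
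\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal homology stability range for symplectic groups is known for local rings with infinite residue field. We prove that it holds rationally for every commutative local ring, with a loss of two degrees if the residue field is $\F_2$. It holds integrally in degree $d$ once the residue field has at least $4^{d+1}$ elements, and some bound growing with $d$ is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the homology stability theorems for symplectic groups of Schlichting--Sarwar \cite{SS} and Schlichting \cite{Sch22} to local rings with finite residue field.

For a commutative ring $R$, let $\Sp_{2n}(R)$ be the isometry group of the standard alternating form on $R^{2n}$. We regard $\Sp_{2n-2}(R)$ as the subgroup fixing the first two basis vectors. The main theorem of \cite{SS} is the integral statement below for an infinite residue field. Our extension is Corollary \ref{cor:H3} in the text.

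\begin{theorem}\label{thm:A}
Let $R$ be a commutative local ring with residue field $k$. In the sequence
$$H_3(\Sp_2(R))\longrightarrow H_3(\Sp_4(R))\longrightarrow H_3(\Sp_6(R))\longrightarrow\cdots$$
the first map is onto and all others are isomorphisms
\begin{enumerate}
\item with integer coefficients, if $|k|\geq 243$ and $|k|\neq 256$;
\item with rational coefficients, if $k\neq\F_2$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} is a special case of a result in all degrees, Theorem \ref{thm:main}, which contains the following.

\begin{theorem}\label{thm:B}
Let $R$ be a commutative local ring with residue field $k$, and let $0\leq d<2n$.
\begin{enumerate}
\item If $|k|\geq 4^{d+1}$, then $H_d(\Sp_{2n}(R),\Sp_{2n-2}(R);\Z)=0$.
\item Let $k$ be finite of characteristic $p$. If $k=\F_2$, assume $d<2n-2$. Then
$$H_d(\Sp_{2n}(R),\Sp_{2n-2}(R);\Z[1/p])$$
is annihilated by the order of $\Sp_{2n}(k)$.
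\end{enumerate}
In particular, every commutative local ring with $k\neq \F_2$ satisfies
$$H_d(\Sp_{2n}(R),\Sp_{2n-2}(R);\Q)=0,\qquad d<2n.$$
\end{theorem}

For infinite $k$, part (1) is \cite[Theorem 1.1]{Sch22}, which superseded the ranges of \cite{SS}. We obtain a short new proof of it. For finite $k$, the degree $2$ case goes back to van der Kallen \cite{vdK} when $k$ is large enough. In general degrees, the earlier ranges for local rings with finite residue field were, up to additive constants, $d\leq n/2$ by Mirzaii--van der Kallen \cite{MvdK} and $d\leq 2n/3$ by Sierra--Wahl \cite{SiW}. For fields other than $\F_2$, Sprehn--Wahl \cite{SpW} reach $d<n$.

One would like the integral range $d<2n$ for all local rings. This is false. Part (1) of the next result, deduced from a computation of Bendel--Nakano--Pillen \cite{BNP}, shows that the bound on $|k|$ has to grow with $d$. Parts (2) and (3) show that, even rationally, the range cannot be enlarged and $R$ cannot be allowed to be a Dedekind domain. The proofs are in Section \ref{sec:limits}.

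\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For each prime $p\geq 5$ there are $d\leq p-1$ and $n$ with $d<2n$ such that $H_d(\Sp_{2n}(\F_p),\Sp_{2n-2}(\F_p);\Z)\neq0$.
\item For each field $k$ and each $n\geq 1$ there is a local ring $R$ with residue field $k$ such that $H_{2n}(\Sp_{2n}(R),\Sp_{2n-2}(R);\Q)\neq 0$.
\item For each $n\geq2$ there is a smooth affine curve over $\R$ whose coordinate ring $R$ satisfies $H_n(\Sp_{2n}(R),\Sp_{2n-2}(R);\Q)\neq0$.
\end{enumerate}
\end{theorem}

Two questions remain open. We do not determine the torsion for small residue fields, so there is a gap between the linear bound on $|k|$ forced by Theorem \ref{thm:C} and the exponential bound in Theorem \ref{thm:B}. Nor do we know whether the loss of two degrees for $k=\F_2$ is real.

\vspace{1ex}
We use the complex $C$ of non-degenerate unimodular sequences introduced in \cite{SS}. Over a small residue field there is no reason for it to be highly acyclic, so we split the argument into two independent steps.

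First, the relative homology injects into the equivariant homology of $C$, whether or not $C$ is acyclic (Proposition \ref{prop:inj}). The differentials leaving even columns of the spectral sequence are treated as in \cite[\S4]{SS}. For the odd columns, \cite{Sch22} relies on a Limit Theorem whose proof needs an infinite residue field. Instead we compute the boundary of an odd sequence inside the stabiliser of its radical.

Second, this injection is zero, or is killed by an explicit integer. For large $k$ this follows from acyclicity. For arbitrary finite $k$ we pass to the congruence subgroup. It preserves the set of lifts of any fixed basis of $k^{2n}$, and these lifts form a highly connected complex. Such complexes appear in Putman's work on congruence subgroups \cite{Put}. The bases we use have the Gram matrix that underlies the arc complexes of \cite{SiW}.

\vspace{1ex}
Until Section \ref{sec:limits}, $(R,\mm,k)$ is a commutative local ring, which we omit from the notation. Homology has coefficients in a ring $\Lambda$, equal to $\Z$ or $\Z[1/p]$. We fix an even integer $m\geq2$ and put $V=R^m$ and $G=\Sp(V)=\Sp_m$. As in \cite{SS}, the odd symplectic group $\Sp_{m-1}$ is the stabiliser of the first basis vector.

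\section{Non-degenerate sequences and the $E^1$-page}

Let $\Skew^+_j$ be the set of alternating $j\times j$ matrices over $R$ all of whose principal submatrices of even size are invertible. Write $d_t$ for the deletion of the $t$-th row and column, or of the $t$-th term of a sequence, and put $\partial=\sum_t(-1)^{t+1}d_t$.

\begin{definition}
A \emph{system} $\cS$ is a family of non-empty subsets $\cS_j\subset\Skew_j^+$, $j\geq0$, closed under the maps $d_t$. It defines a complex $(\Lambda[\cS_*],\partial)$.

For $0\leq j\leq m$, let $U_j=U_j(\cS)$ be the set of sequences $v=(v_1,\dots,v_j)$ in $V$ which are linearly independent modulo $\mm$ and whose Gram matrix $\Gamma(v)=(\langle v_s,v_t\rangle)$ lies in $\cS_j$. Let $C=C(\cS)$ be the complex of $G$-modules with $C_j=\Lambda[U_j]$ for $0\leq j\leq m$, zero in other degrees, and differential $\partial$.
\end{definition}

The sets $\cS_0$ and $\cS_1$ have one element each. Besides the full system $\Skew^+$ we need one other.

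\begin{example}\label{ex:ones}
Let $\cS^{1}_j$ consist of the alternating matrices $(a_{st})$ with $a_{st}\equiv1 \bmod \mm$ for all $s<t$. By expansion along a row, such a matrix of even size has Pfaffian congruent to $1$. Hence $\cS^1$ is a system. Let $h(A)$ be obtained from $A$ by adding a new first row $(0,1,\dots,1)$ and the corresponding column. Then $\partial h+h\partial=1$, so $\Lambda[\cS^1_*]$ is exact, for every $k$.
\end{example}

Over any local ring, the Gram matrix induces bijections
\begin{equation}\label{eq:orbits}
G\backslash U_j\cong \cS_j,\qquad 0\leq j\leq m;
\end{equation}
see \cite[Lemma 2.8]{SS} and \cite[Lemma 2.1]{Sch22}. In particular
\begin{equation}\label{eq:rel}
H_*(G;C_{\leq1})=H_*(\Sp_m,\Sp_{m-1}),
\end{equation}
where $C_{\leq j}\subset C$ is the subcomplex of terms of degree at most $j$.

Put $E^1_{i,j}=H_i(G;C_j)$. There are exact sequences
$$H_{i+j}(G;C_{\leq j})\to E^1_{i,j}\xrightarrow{\ \delta\ }H_{i+j-1}(G;C_{\leq j-1})\to H_{i+j-1}(G;C_{\leq j}),$$
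and $d^1$ is $\delta$ followed by the map to $E^1_{i,j-1}$. Thus $\delta d^1=0$.

Suppose a subgroup $H\subset G$ fixes $c\in C_j$, and let $x\in H_i(H)$. We write $x\times c\in E^1_{i,j}$ for the resulting class. If $c$ is a cycle, the same symbol denotes the corresponding class in $H_{i+j}(G;C_{\leq j})$. These classes do not change when $H$, $x$ and $c$ are conjugated by an element of $G$. We normalise signs so that $\delta(x\times c)=x\times\partial c$. By Shapiro's lemma, $E^1_{i,j}$ is the direct sum of the groups $H_i(G_v)\times v$, where $v$ runs through representatives of the orbits (\ref{eq:orbits}) and $G_v$ is the stabiliser.

A non-degenerate alternating module $N$ of rank $2s$ has a symplectic basis, and any two such bases differ by an element of $\Sp(N)$. So $H_i(\Sp(N))$ is canonically $H_i(\Sp_{2s})$. An inclusion of such modules induces the stabilisation map, which we denote by $\eps$.

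Let $v\in U_j$ span $W$. If $j=2r$, then $G_v=\Sp(W^\perp)$, and therefore
$$E^1_{i,2r}=H_i(\Sp_{m-2r})\otimes\Lambda[\cS_{2r}].$$
If $j=2r+1$, then
\begin{equation}\label{eq:odd}
W=W_0\oplus R\ell,\qquad W_0=Rv_1+\dots+Rv_{2r},
\end{equation}
where $\ell$ is the orthogonal projection of $v_{2r+1}$ to $W_0^\perp$. The vector $\ell$ is unimodular, and $G_v\cong\Sp_{m-2r-1}$ is its stabiliser in $\Sp(W_0^\perp)$. The action on $W^\perp/R\ell$ gives a homomorphism $\rho\colon G_v\to \Sp(W^\perp/R\ell)$, and hence a map
$$\rho\colon E^1_{i,2r+1}\longrightarrow H_i(\Sp_{m-2r-2})\otimes\Lambda[\cS_{2r+1}].$$

\begin{lemma}\label{lem:d1}
This map has a section $\sigma$ such that $d^1=\sigma\circ(1\otimes\partial)$ on $E^1_{i,2r+2}$.
\end{lemma}

\begin{proof}
The non-degenerate submodules of rank $2r+2$ containing $W$ are the modules $W'=W\oplus Rf$ with $f\in W_0^\perp$ and $\langle \ell,f\rangle=1$. Each subgroup $\Sp(W'^\perp)\subset G_v$ is mapped isomorphically by $\rho$. These subgroups are conjugate in $G_v$, because $\Sp(W_0^\perp)$ is transitive on hyperbolic pairs. So they all define the same section $\sigma$ in homology. If $v$ is a face of $v'\in U_{2r+2}$, then $G_{v'}$ is one of them.
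\end{proof}

The following cycles are those of \cite[\S4]{SS}.

\begin{construction}\label{con:theta}
Let $2r\leq m$ and $A\in\cS_{2r+1}$. Choose a sequence $u=(u_1,\dots,u_{2r+1})$ with Gram matrix $A$ inside a non-degenerate submodule $W_0\subset V$ of rank $2r$. The first $2r$ terms form a basis of $W_0$ and determine the last one. So by (\ref{eq:orbits}), $u$ exists and is unique up to the action of $G$. Every face of $u$ is a basis of $W_0$. Hence $\partial u\in C_{2r}$ is a cycle fixed by $\Sp(W_0^\perp)$. Define
$$\theta\colon H_i(\Sp_{m-2r})\otimes\Lambda[\cS_{2r+1}]\longrightarrow H_{i+2r}(G;C_{\leq 2r}),\qquad x\otimes[A]\mapsto x\times\partial u.$$
The composition of $\theta$ with the map to $E^1_{i,2r}$ is $1\otimes\partial$.
\end{construction}

\section{The stabiliser of a line}

In this section we show that the unipotent radical of the stabiliser of a line is invisible in homology, also with coefficients in a suitable subcomplex of $C$.

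Let $\ell,f\in V$ satisfy $\langle \ell,f\rangle=1$. Put $L=R\ell$ and $V'=\{\ell,f\}^\perp$, so that $L^\perp=L\oplus V'$. The stabiliser of $L$ in $G$ is
$$P=Q\rtimes M,\qquad M=R^*\times\Sp(V').$$
Here $a\in R^*$ sends $\ell$ to $a\ell$ and $f$ to $a^{-1}f$, and fixes $V'$. The group $Q$ consists of the maps $q(y,c)$, for $y\in V'$ and $c\in R$, given by
$$x\mapsto x+\langle y,x\rangle\ell\quad(x\in L^\perp),\qquad f\mapsto f+y+c\ell.$$
Conjugation by $a$ is $q(y,c)\mapsto q(ay,a^2c)$. This formula defines an endomorphism of $Q$ for every $a\in R$. For a direct summand $Y\subset V'$, the subgroup $Q(Y)=\{q(y,c)\mid y\in Y,\ c\in R\}$ is a central extension of $Y$ by $R$.

\begin{definition}
We say that $(W_d)$ holds if one of the following is true.
\begin{itemize}
\item[(a)] The field $k$ is infinite, or $|k|=p^e$ with $p$ prime and $e(p-1)>2d$.
\item[(b)] The field $k$ has characteristic $p>0$ and $\Lambda=\Z[1/p]$.
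\end{itemize}
\end{definition}

The next lemma is a form of the argument of Nesterenko--Suslin \cite{NS}. The element $s$ in its proof comes from \cite[\S2]{Sch17}; compare \cite[\S7]{SS}.

\begin{lemma}\label{lem:weights}
Assume $(W_d)$. Let $M'\subset\Sp(V')$ be a subgroup preserving the summand $Y$. Then
$$H_i(R^*\times M')\longrightarrow H_i(Q(Y)\rtimes(R^*\times M'))$$
is an isomorphism for $i\leq d$.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence it suffices to show that
\begin{equation}\label{eq:kill}
H_*(R^*\times M';H_j(Q(Y)))=0,\qquad 0<j\leq d.
\end{equation}
As $R^*$ is central, an element of $\Lambda[R^*]$ acting on the coefficients acts on these groups through its augmentation. We study its action on the coefficients using the spectral sequence of the central extension,
$$E^2_{\alpha,\beta}=H_\alpha(Y;H_\beta(R))\Rightarrow H_{\alpha+\beta}(Q(Y)).$$
Let $\varphi(a)$ be the endomorphism of $E^2_{\alpha,\beta}$ induced by $a\in R$, where $0<\alpha+\beta\leq d$.

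(a) Call a map of abelian groups polynomial of degree $\leq n$ if its $(n+1)$-fold differences vanish. For abelian groups $A$ and $B$, the map $\End(A)\to\End(H_\alpha(A;B))$ is polynomial of degree $\leq\alpha$. Indeed, its $(\alpha+1)$-fold differences factor through $\widetilde H_\alpha(BA_+\wedge BA^{\wedge(\alpha+1)};B)=0$. Degrees add under products and multiply under composition. So $\varphi$ is polynomial of degree $\leq\alpha+2\beta\leq2d$. Moreover $\varphi(0)=0$.

Choose $a_1,\dots,a_{2d+1}\in R$ such that all non-empty partial sums $a_I$ are units. If $k$ is infinite this can be done inductively. If $|k|=p^e$, lift terms of the list containing $p-1$ copies of each member of an $\F_p$-basis of $k$. The element
$$s=-\sum_{I\neq\emptyset}(-1)^{|I|}[a_I]\in\Lambda[R^*]$$
has augmentation $1$ and annihilates $E^2_{\alpha,\beta}$. Hence it acts nilpotently on $H_j(Q(Y))$ for $0<j\leq d$. This proves (\ref{eq:kill}).

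(b) All primes other than $p$ are invertible in $R$. Hence $E^2_{\alpha,\beta}$ is the rational vector space $\bigwedge^\alpha_\Q(Y\otimes\Q)\otimes\bigwedge^\beta_\Q(R\otimes\Q)$. The unit $b=1+p$ acts on it by the scalar $b^{\alpha+2\beta}\neq1$; here the restriction $\alpha+\beta\leq d$ is not needed. So $[b]-1$ acts bijectively on $H_j(Q(Y))$ for $j>0$. It has augmentation $0$, and (\ref{eq:kill}) follows.
\end{proof}

For $j\leq m-2$, let $U''_j\subset U_j$ be the set of sequences lying in $V'$. Let $U'_j\subset U_j$ be the set of sequences in $L^\perp$ whose image under the projection $\mathrm{pr}\colon L^\perp\to V'$ is linearly independent modulo $\mm$. These sets span a complex $C''$ of $M$-modules and a complex $C'$ of $P$-modules. The projection preserves Gram matrices. Together with the quotient map $\pi\colon P\to M$ it defines a retraction of the pair $(P,C')$ onto $(M,C'')$.

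\begin{lemma}\label{lem:parabolic}
Assume $(W_d)$. For $j\leq m-2$ and $i\leq d$, the inclusion and $(\pi,\mathrm{pr})$ induce mutually inverse isomorphisms
$$H_i(M;C''_{\leq j})\cong H_i(P;C'_{\leq j}).$$
\end{lemma}

\begin{proof}
Because of the retraction, the left side is a direct summand of the right side. Filtering by the length of sequences, it suffices to show that $H_i(M;C''_t)\to H_i(P;C'_t)$ is an isomorphism for $i\leq d$ and $t\leq j$.

An element of $U'_t$ has the form $v=(u_s+c_s\ell)_s$ with $u\in U_t''$. Choose $y\in V'$ with $\langle y,u_s\rangle=c_s$ for all $s$. Then $v=q(y,0)u$. Together with the retraction, this gives $P\backslash U'_t=M\backslash U''_t$. The stabiliser of $u\in U''_t$ in $P$ is
$$Q(V'\cap u^\perp)\rtimes(R^*\times \Sp(V')_u).$$
Now apply Shapiro's lemma and Lemma \ref{lem:weights}.
\end{proof}

\section{Triviality of the higher differentials}

We now prove that the relative homology (\ref{eq:rel}) survives in $H_*(G;C)$. No acyclicity of $C$ is assumed. The main point is that the connecting map on an odd column factors through the cycles of Construction \ref{con:theta}.

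\begin{lemma}\label{lem:key}
Assume $(W_d)$, and let $2r+1<m$ and $i+2r\leq d$. On $E^1_{i,2r+1}$ we have
$$\delta=\theta\circ(\eps\otimes1)\circ\rho,\qquad\text{and hence}\qquad d^1=(\eps\otimes\partial)\circ\rho.$$
\end{lemma}

\begin{proof}
Let $v\in U_{2r+1}$ have Gram matrix $A$, and let $x\in H_i(G_v)$. Write the span of $v$ as $W_0\oplus R\ell$ as in (\ref{eq:odd}), and choose $f\in W_0^\perp$ with $\langle\ell,f\rangle=1$. In the notation of the previous section, $W_0\subset V'$ and $G_v\subset P$. The restriction of $\pi$ to $G_v$ is the map $\rho$, with image $\Sp(V'\cap W_0^\perp)$.

Each face of $v$ lies in $L^\perp$ and has invertible Gram matrix, so it belongs to $U'_{2r}$. Therefore $\delta(x\times v)=x\times\partial v$ is the image of the class with the same name in $H_{i+2r}(P;C'_{\leq2r})$. By Lemma \ref{lem:parabolic}, that class does not change when we apply $(\pi,\mathrm{pr})$. Thus
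$$x\times\partial v=\rho(x)\times\partial u,\qquad u=\mathrm{pr}(v).$$
The sequence $u$ lies in $W_0$ and has Gram matrix $A$. So the right side is $\theta(\eps\rho(x)\otimes[A])$.
\end{proof}

\begin{proposition}\label{prop:inj}
Assume $(W_d)$, and let $\cS$ be a system with $H_j(\Lambda[\cS_*])=0$ for $j\leq d+1$. Then the map
$$H_d(\Sp_m,\Sp_{m-1})=H_d(G;C_{\leq 1})\longrightarrow H_d(G;C(\cS))$$
is injective.
\end{proposition}

\begin{proof}
By the universal coefficient theorem, $B\otimes\Lambda[\cS_*]$ is exact in degrees $\leq d+1$ for every $\Lambda$-module $B$. We claim that for $2\leq j\leq m$ and $i+j=d+1$,
\begin{equation}\label{eq:claim}
y\in E^1_{i,j},\quad d^1y=0\quad\Longrightarrow\quad\delta y=0.
\end{equation}

Let $j$ be even. By Lemma \ref{lem:d1} we have $(1\otimes\partial)y=0$. So $y=(1\otimes\partial)z$ for some $z\in H_i(\Sp_{m-j})\otimes\Lambda[\cS_{j+1}]$. Then $y$ is the image of $\theta(z)\in H_{d+1}(G;C_{\leq j})$, and $\delta y=0$.

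Let $j$ be odd, so that $j+1\leq m$. Let $B$ be the image of $\eps\colon H_i(\Sp_{m-j-1})\to H_i(\Sp_{m-j+1})$. By Lemma \ref{lem:key}, $(\eps\otimes1)\rho y$ is a cycle in $B\otimes\Lambda[\cS_*]$. Hence it equals $(\eps\otimes\partial)z$ for some
$$z\in H_i(\Sp_{m-j-1})\otimes\Lambda[\cS_{j+1}]=E^1_{i,j+1}.$$
Lemma \ref{lem:d1} gives $(\eps\otimes\partial)z=(\eps\otimes1)\rho\, d^1z$. Applying $\theta$ and Lemma \ref{lem:key}, we find $\delta y=\delta d^1z=0$. This proves (\ref{eq:claim}).

Now let $j\geq2$. Suppose that $\xi\in H_d(G;C_{\leq j-1})$ comes from $H_d(G;C_{\leq1})$ and vanishes in $H_d(G;C_{\leq j})$. Then $\xi=\delta y$ for some $y\in E^1_{d+1-j,j}$, and $d^1y$ is the image of $\xi$ in $E^1_{d+1-j,j-1}$. For $j\geq3$ this image is zero because $\xi$ comes from $C_{\leq 1}$. For $j=2$ it is zero by Lemma \ref{lem:d1}, since $\partial$ vanishes on $\Lambda[\cS_2]$. By (\ref{eq:claim}), $\xi=0$. The proposition follows by induction on $j$.
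\end{proof}

\section{Acyclicity for large residue fields}

In this section $\cS=\Skew^+$. We bound the size of the residue field needed for acyclicity in a given degree. Exponential bounds of this kind are familiar from Abramenko's work on opposite geometries \cite{Abr}.

Membership in $U_j$ does not depend on the order of a sequence. Let $X$ be the simplicial complex whose simplices are the underlying sets of the sequences in the $U_j$. For a finite subcomplex $F\subset X$, let $|F|$ be its number of simplices, the empty one included. Let $h(F)$ be the largest number of vertices of a simplex of $F$. Put
$$X_F=\{\tau\mid \tau\cap\phi=\emptyset\text{ and }\tau\cup\phi\in X\text{ for all }\phi\in F\}.$$

\begin{lemma}\label{lem:XF}
Let $j\geq0$. If $h(F)+j<m$ and $3^j|F|\leq|k|$, then $X_F$ is $(j-1)$-connected.
\end{lemma}

\begin{proof}
We first find a vertex. Attach to $\phi\in F$ a proper subspace of $k^m$ as follows. If $\phi$ has even size, take the span of its reduction. If $\phi$ has odd size, take the hyperplane orthogonal to the radical of that span. A vector whose reduction avoids all these subspaces is a vertex of $X_F$. Such a vector $x$ exists, since $k^m$ is not a union of at most $|k|$ proper subspaces. This settles the case $j=0$, and we proceed by induction.

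Let $Y$ be the star of $x$ in $X_F$, which is contractible. Call a simplex of $X_F$ \emph{critical} if it is not in $Y$ but all its proper faces are. Call it \emph{bad} if it is a non-empty union of critical simplices. A simplex without bad faces lies in $Y$, and the union of two bad faces of a simplex is bad. For a bad simplex $\beta$ with $s$ vertices, let $Z_\beta$ consist of the simplices $\tau$ in the link of $\beta$ in $X_F$ such that all bad faces of $\beta\cup\tau$ lie in $\beta$. By \cite[\S2.1]{HV}, $X_F$ is $(j-1)$-connected provided that each $Z_\beta$ is $(j-s-1)$-connected. There is nothing to check if $s>j$.

A simplex $\tau$ of the link lies in $Z_\beta$ if and only if $\beta'\cup\tau\in Y$ for all faces $\beta'\subset\beta$ with $\beta'\in Y$. Indeed, if $\tau\in Z_\beta$, then a critical face of $\beta'\cup\tau$ would lie in $\beta'$, which is impossible. Conversely, suppose $\mu\subset\beta\cup\tau$ is critical and not contained in $\beta$. Then $\beta'=\mu\cap\beta$ lies in $Y$, while $\beta'\cup\tau$ does not.

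It follows that $Z_\beta=X_{F'}$, where
$$F'=\{\phi\cup\beta'\mid\phi\in F,\ \beta'\subset\beta\}\ \cup\ \{\phi\cup\beta'\cup\{x\}\mid\phi\in F,\ \beta'\subset\beta,\ \beta'\in Y\}.$$
Since $\beta\notin Y$, we have $h(F')\leq h(F)+s$ and $|F'|\leq(2^{s+1}-1)|F|\leq3^s|F|$. By induction, $X_{F'}$ is $(j-s-1)$-connected.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Assume $|k|\geq3^j$.
\begin{enumerate}
\item If $j<m$, then $H_i(C)=0$ and $H_i(G;C)=0$ for $i\leq j$.
\item We have $H_i(\Lambda[\Skew^+_*])=0$ for $i\leq j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{lem:XF} with $F$ the complex of faces of a simplex having $s\leq j$ vertices, and with $j-s$ in place of $j$. It shows that $X$ is $(j-1)$-connected and that the link of such a simplex is $(j-s-1)$-connected. That is, $X$ is weakly Cohen--Macaulay of dimension $j$. By \cite[Proposition 2.14]{RWW}, its semi-simplicial set of ordered simplices is then $(j-1)$-connected. The augmented chain complex of this semi-simplicial set is $C$, up to a shift of degree by one. So $H_i(C)=0$ for $i\leq j$, and the second assertion follows.

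(2) The statement does not involve $m$, so we may take $m$ as large as we like. Local rings have finite unitary stable rank. Hence \cite[Theorem A]{SiW} shows that, for fixed $i$, the map $H_i(\Sp_t)\to H_i(\Sp_{t+1})$ is an isomorphism for all large $t$, even or odd. We may thus assume that $H_i(G,G_v)=0$ for all $i\leq j$ and all sequences $v$ of length at most $j$.

The Gram matrix defines a map from $C$ to $\overline C=\Lambda[\Skew^+_{\leq m}]$, on which $G$ acts trivially. Filtering by length and using (\ref{eq:orbits}), we see that $H_i(G;C)\to H_i(G;\overline C)$ is onto for $i\leq j$. The source is zero by (1), and the target has $H_i(\overline C)$ as a direct summand.
\end{proof}

\section{The congruence subgroup}

In this section $k$ is an arbitrary finite field and $\cS=\cS^1$ is the system of Example \ref{ex:ones}. Let $K$ be the kernel of $G\to\Sp_m(k)$. Put
$$t=m-1\quad\text{if }k\neq\F_2,\qquad\quad t=m-3\quad\text{if }k=\F_2,$$
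and assume $m\geq4$ in the second case. Our aim is Proposition \ref{prop:null}, which replaces the acyclicity of $C$.

By (\ref{eq:orbits}) there is a basis $b=(b_1,\dots,b_m)$ of $k^m$ with $\langle b_i,b_j\rangle=1$ for $i<j$. The following lemma is elementary. For $k\neq\F_2$ it also follows from McLaughlin's theorem on groups generated by transvections \cite{McL}.

\begin{lemma}\label{lem:generate}
The group $\Sp_m(k)$ is generated by the elements that fix at least $t$ of the vectors $b_i$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the subgroup they generate. Let $\cL$ be the set of non-zero $x\in k^m$ such that all symplectic transvections along $x$ lie in $\Delta$. Since transvections generate $\Sp_m(k)$, we must show that $\cL$ contains every non-zero vector. The set $\cL$ is stable under $\Delta$ and under non-zero scalars. Hence
\begin{equation}\label{eq:move}
x,y\in\cL,\quad\langle x,y\rangle\neq0\quad\Longrightarrow\quad x+cy\in\cL\ \text{ for all }c\in k.
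\end{equation}

Let $\ell_1,\dots,\ell_m$ be the basis with $\langle\ell_i,b_j\rangle=\delta_{ij}$, and let $N_I$ be the span of the $\ell_i$ with $i\in I$. This is the orthogonal complement of the $b_j$ with $j\notin I$. So $N_I$ is non-degenerate if $|I|$ is even, and has a one-dimensional radical if $|I|$ is odd. Moreover $N_I\setminus\{0\}\subset\cL$ if $|I|\leq m-t$.

Let $x=\sum_{i\in I}a_i\ell_i$ with all $a_i\neq0$. We show $x\in\cL$ by induction on $|I|$, the case $|I|=1$ being known. If $\langle x,\ell_i\rangle\neq0$ for some $i\in I$, apply (\ref{eq:move}) to $x-a_i\ell_i$ and $\ell_i$.

Otherwise $x$ spans the radical of $N_I$, and $|I|\geq3$ is odd. Pick $i\in I$ and $j\notin I$. Then $\langle x,\ell_j\rangle\neq0$, since $N_{I\cup\{j\}}$ is non-degenerate.

If $k\neq\F_2$, consider the pairwise non-proportional vectors $x_c=x-a_i\ell_i+c\ell_j$ with $c\in k^*$. At least one of them is outside the radical of $N_{(I\setminus\{i\})\cup\{j\}}$, and so lies in $\cL$ by the case just treated. As $\langle x_c,\ell_i\rangle=c\langle\ell_j,\ell_i\rangle\neq0$, two applications of (\ref{eq:move}) give first $x+c\ell_j\in\cL$ and then $x\in\cL$.

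If $k=\F_2$, pick $i'\in I\setminus\{i\}$ and put $y=\ell_i+\ell_{i'}+\ell_j\in\cL$. Then $x+y\in\cL$ by induction, and $\langle x+y,y\rangle\neq0$. So $x\in\cL$ by (\ref{eq:move}).
\end{proof}

\begin{proposition}\label{prop:null}
For $d\leq t$, the map $H_d(G;C_{\leq1})\to H_d(G;C)$ is annihilated by $|\Sp_m(k)|$.
\end{proposition}

\begin{proof}
Let $c=(c_1,\dots,c_s)$ be a subsequence of a translate $gb$, where $g\in\Sp_m(k)$. Every sequence in $V$ which reduces to a subsequence of $c$ is linearly independent modulo $\mm$ and has Gram matrix in $\cS^1$. These sequences span a $K$-invariant subcomplex $J(c)\subset C$. It is the tensor product of the $s$ complexes
$$\Lambda[\text{lifts of }c_i]\twoheadrightarrow\Lambda,$$
placed in degrees $1$ and $0$. So the homology of $J(c)$ is concentrated in degree $s$.

List the translates of $b$ as $b^0=b,b^1,\dots,b^N$, ordered by the word length of $g$ in the generators of Lemma \ref{lem:generate}. Then each $b^\nu$ with $\nu\geq1$ shares a subsequence $c^\nu$ of length $t$ with an earlier term $b^{\nu'}$. Define complexes of $K$-modules by $J^0=J(b^0)$ and the push-outs
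$$J^\nu=J^{\nu-1}\oplus_{J(c^\nu)}J(b^\nu),$$
formed along $J(c^\nu)\subset J(b^{\nu'})\subset J^{\nu-1}$. Put $J=J^N$. The inclusions $J(b^\nu)\subset C$ combine to a $K$-equivariant chain map $J\to C$.

The complex $J^0$ and the quotients $J^\nu/J^{\nu-1}=J(b^\nu)/J(c^\nu)$ have no homology in degrees $\leq t$. The same is therefore true of $J$. Hence $H_d(K;J)=0$ for $d\leq t$.

Every non-zero vector of $k^m$ occurs in some $b^\nu$. Choose one such $\nu$ for each vector, and send the lifts of that vector to the copy of $J(b^\nu)$ in $J$. Since $J_0=\Lambda=C_0$, this defines a $K$-equivariant chain map $C_{\leq1}\to J$. Its composition with $J\to C$ is the inclusion. Thus $H_d(K;C_{\leq1})\to H_d(K;C)$ is zero for $d\leq t$.

By transfer, $[G:K]$ times any class in $H_d(G;C_{\leq1})$ comes from $H_d(K;C_{\leq1})$. This index divides $|\Sp_m(k)|$.
\end{proof}

\section{Homology stability}

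We now combine the two steps. Call $k$ \emph{$d$-large} if it is infinite, or if $|k|=p^e$ with $p$ prime and
$$p^e\geq3^{d+1},\qquad e(p-1)>2d.$$
Since $p-1\geq\log_2p$, every field with at least $4^{d+1}$ elements is $d$-large. So the following theorem contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative local ring with residue field $k$. Let $m\geq2$ be even and $0\leq d<m$. Consider the groups
$$H_d(\Sp_m,\Sp_{m-1}),\qquad H_d(\Sp_m,\Sp_{m-2}),\qquad H_{d-1}(\Sp_{m-1},\Sp_{m-2}).$$
\begin{enumerate}
\item If $k$ is $d$-large, then all three vanish with coefficients in $\Z$.
\item Let $k$ be finite of characteristic $p$, and assume $d<m-2$ if $k=\F_2$. Then, with coefficients in $\Z[1/p]$, all three are annihilated by $|\Sp_m(k)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $(W_d)$ holds. We begin with the first group.

In case (1), take $\cS=\Skew^+$. By Propositions \ref{prop:acyclic}(2) and \ref{prop:inj}, the group injects into $H_d(G;C)$. The latter is zero by Proposition \ref{prop:acyclic}(1).

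In case (2), take $\cS=\cS^1$. By Example \ref{ex:ones} and Proposition \ref{prop:inj}, the group again injects into $H_d(G;C)$. The injection is annihilated by $|\Sp_m(k)|$, by Proposition \ref{prop:null}.

For the other two groups, let $N_i$ be the kernel of $\rho\colon H_i(\Sp_{m-1})\to H_i(\Sp_{m-2})$. Since $\rho$ is a retraction, $N_i$ maps isomorphically onto $H_i(\Sp_{m-1},\Sp_{m-2})$. By Lemma \ref{lem:key} with $r=0$, it maps to zero in $H_i(\Sp_m)$ for $i\leq d$.

Taking $i=d$, the exact sequence of the triple shows that $H_d(\Sp_m,\Sp_{m-2})$ injects into $H_d(\Sp_m,\Sp_{m-1})$. Taking $i=d-1$, we see that $N_{d-1}$ lies in the image of the boundary map $H_d(\Sp_m,\Sp_{m-1})\to H_{d-1}(\Sp_{m-1})$. So both groups are subquotients of the first.
\end{proof}

\begin{corollary}\label{cor:H3}
The map $H_3(\Sp_2)\to H_3(\Sp_4)$ is onto, and $H_3(\Sp_j)\to H_3(\Sp_{j+1})$ is an isomorphism for all $j\geq4$. This holds integrally if $|k|\geq243$ and $|k|\neq256$, and rationally if $k\neq\F_2$.
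\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $d=3$, $m\geq4$ and with $d=4$, $m\geq6$. Recall that $H_3(\Sp_j)\to H_3(\Sp_{j+1})$ is split injective for even $j$. A prime power $p^e\geq 3^5=243$ satisfies $e(p-1)>8$ unless it is $2^8$. So the fields in the integral statement are $4$-large, and hence also $3$-large.
\end{proof}

\section{Limits of the stability range}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
For $p>2n$, the group $H^{p-2}(\Sp_{2n}(\F_p);\F_p)$ is non-zero \cite[Theorem 5.4]{BNP}. Take $2n=p-1$. The infinite symplectic group over $\F_p$ has trivial reduced mod $p$ homology \cite[Chapter III]{FP}. So for some even $m\geq p+1$ the map
$$H_{p-2}(\Sp_{m-2}(\F_p);\F_p)\to H_{p-2}(\Sp_m(\F_p);\F_p)$$
is not injective. The pair then has non-zero mod $p$ homology in degree $p-1$. Hence it has non-zero integral homology in degree $p-2$ or $p-1$.
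\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
For infinite $k$, compare \cite[Theorem 1.2]{Sch22}. Let $R$ be the localisation of $k[y_1,\dots,y_{2n}]$ at the point $(1,\dots,1)$, and let $F$ be its field of fractions. By \cite{NS}, the cokernel of
$$H_{2n}(\GL_{2n-1}(F);\Z)\to H_{2n}(\GL_{2n}(F);\Z)$$
is $K^M_{2n}(F)$. On the homology of the diagonal torus, the quotient map is the projection to $(F^*)^{\otimes2n}$ followed by the symbol map, up to sign.

Map $\Z^{2n}$ to $\Sp_2(R)^n\subset\Sp_{2n}(R)$ by sending the $j$-th generator to $\mathrm{diag}(y_j,y_j^{-1})$ in the factor with index $\lceil j/2\rceil$. The fundamental class goes to $\pm2^n\{y_1,\dots,y_{2n}\}\in K_{2n}^M(F)$. Iterated residues show that this element has infinite order. So the class does not come from $\Sp_{2n-2}(R)$, even rationally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let
$$R=\R[x,y]\Big/\Big(y^2+\prod_{j=1}^{2n}(x-j)\Big).$$
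This smooth affine curve has a single place $\infty$ at infinity, and its real points form $n$ circles. Restricting a matrix to these circles and using $\pi_1\Sp_{2s}(\R)=\Z$, we obtain homomorphisms
$$w\colon\Sp_{2s}(R)\to\Z^n$$
which are compatible with stabilisation and additive on block sums.

The map $w$ is onto for $s=1$. Indeed, approximate a map from the circles to $\R^2\setminus\{0\}$ with prescribed winding numbers by a pair $(a,b)\in R^2$ with $a\neq0$. After adding a small constant to $b$, the functions $a$ and $b$ have no common complex zero. They then form the first column of a matrix in $\Sp_2(R)$. Using one such matrix in each factor of $\Sp_2(R)^n$, we get a section $\Z^n\to\Sp_{2n}(R)$ of $w$. So $H_n(\Sp_{2n}(R);\Q)\to H_n(\Z^n;\Q)=\Q$ is onto.

It remains to show that $w$ induces zero on $H_n(\Pi;\Q)$ for $\Pi=\Sp_{2n-2}(R)$. This group acts on the Bruhat--Tits building $\mathcal B$ at $\infty$, a contractible complex of dimension $n-1$. If $g\in\Pi$ stabilises a cell, the entries of all powers $g^j$ have poles of bounded order at $\infty$.

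Write $g^j=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ with respect to the standard pair of complementary Lagrangians. Up to sign, the components of $w(g^j)$ are the winding numbers of the nowhere vanishing function $\det(A+D+\sqrt{-1}\,(B-C))$ on the circles. The real part of this function lies in $R$ and has a pole of bounded order. So it vanishes identically or has a bounded number of zeros. Hence $w(g^j)=jw(g)$ is bounded, and $w(g)=0$.

Thus all cell stabilisers act trivially on $\R^n$, where $\Pi$ acts by translation through $w$. We can therefore build an equivariant map $\mathcal B\to\R^n$ cell by cell. It follows that $B\Pi\to B\Z^n$ factors up to homotopy through $\Pi\backslash\mathcal B$. This space has dimension $n-1$, so the map is zero on $H_n$.
\end{proof}

\end{document}
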